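\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\eh}{\tfrac12}

\begin{document}
\title{Optimal growth rates for\\ nondeterministic particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
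\maketitle

\begin{abstract}
We determine how slowly an expanding system of $n$ free particles can grow, if its
collisions conserve momentum but need not conserve energy. For all masses and
dimensions we find the optimal exponential rates of the size, of the radial momentum and of
their product, in the number of chain-closing collisions. For equal masses, size and radial
momentum both gain at least the factor $1/\cos(\pi/n)$ at every such collision.
\end{abstract}
\tableofcontents

\section{Introduction}

{\bf Motivation:}
In \cite{KQ} {\sc Knauf} and {\sc Quaschner} study point particles that fly freely and may
leave a collision with any velocities of the right total momentum. Their model is a
kinematic sketch of the non-collision singularities of celestial mechanics
({\sc Xia} \cite{Xia}, {\sc Xue} \cite{Xue}), in which tight binaries supply the energy.
Its natural clock consists of the {\em chain-closing} times $T_1<T_2<\ldots$. Here $T_\ell$
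is the first moment at which the collisions from time $T_{\ell-1}$ on have linked all particles.
The basic question is how fast the size $R$ and the radial momentum $P_R$ of an expanding
system have to grow with $\ell$.

For three particles {\sc Knauf} \cite{Kn} proved exponential growth of the size and of the
kinetic energy. For general $n$, Theorem 3.15 of \cite{KQ} says that at time $T_\ell$ at least
one of $R$ and $P_R$ is exponentially large. It gives exponential growth of $P_R$ if the
differences $T_\ell-T_{\ell-1}$ are bounded, and of $R$ if the particles move on a line and keep
their order. Exponential bounds for size and kinetic energy without these hypotheses are due to
{\sc Quaschner} \cite{Qu1,Qu2}, see also \cite[Cor.\ 3.26]{KQ}. The models of \cite{Kn,Qu1,Qu2}
even allow an exchange of mass. As far as we know, the best possible rates have not been
determined.

We determine them here, for all masses and all dimensions. We also show that $R$ and $P_R$
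each gain the optimal factor at {\em every} chain-closing time of {\em every} expanding
trajectory.

\begin{example}[equal masses]
For $n\ge3$ equal masses our results read as follows.
\begin{enumerate}[$\bullet$]
\item
From $T_{\ell-1}$ to $T_\ell$, both $R$ and $P_R$ are multiplied by more than $1/\cos(\pi/n)$.
\item
Their product is multiplied by at least $\frac{1+\sin(\pi/n)}{1-\sin(\pi/n)}$.
\item
Neither number can be enlarged. The slowest motions take place on a line, with the pairs
$\{1,2\},\{3,4\},\ldots$ and $\{2,3\},\{4,5\},\ldots$ colliding in turn. For $n=3$ they
are the time reversals of the self-similar motions in \cite[Remark 3.9]{KQ}.
\hfill$\Diamond$
\end{enumerate}
\end{example}

\noindent
{\bf Contents:}
Section \ref{sec:notation} recalls the model and the few facts about it that we need.

Section \ref{sec:products} is linear algebra. It introduces two constants, which depend only on
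the masses. The angle $\beta$ is given by the top eigenvalue of a tridiagonal matrix. The number
$\gamma$ is the largest norm of a product of cluster projections that links all particles.
Although such products can be arbitrarily long, $\gamma$ is attained by $n-1$ pair projections
along a spanning tree (Theorem \ref{thm:gamma}). For equal masses $\beta=\pi/n$ and
$\gamma=\cos\beta$, but in general $\gamma$ is larger than $\cos\beta$.

Section \ref{sec:expanding} treats the dynamics. The main result, Theorem \ref{thm:main}, states
that $R$ and $P_R$ grow at least like $\gamma^{-\ell}$, and their product at least like
$\Lambda^{2\ell}$, with $\Lambda=(1+\sin\beta)/\cos\beta$. For bounded $T_\ell-T_{\ell-1}$,
in particular for finite escape time, $P_R$ grows at least like $\Lambda^\ell$.
The proofs use convexity only, so accumulation of collision times causes no difficulty.
Finally, Theorem \ref{thm:optimal} shows that all these bases are optimal, for every choice of
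the masses.

\section{Notation}\label{sec:notation}

\subsection{Clusters and projections}

We mostly keep the notation of \cite{KQ}. There are $n\ge3$ particles in $\bR^d$, indexed by
$N:=\{1,\ldots,n\}$. Their masses $m_i>0$ have the sum $m_N$, the minimum $m_{\min}$ and the
maximum $m_{\max}$. On
\[ \textstyle M:=\big\{q\in(\bR^d)^n \mid \sum_i m_iq_i=0\big\} \]
we always use the inner product $\LA q,q'\RA:=\sum_i m_i\, q_i\cdot q_i'$ and its norm
$\|\cdot\|$. Euclidean norms are written $|\cdot|$. For $d=1$ we write $M_1$ instead of $M$.
So $M$ is the orthogonal sum of $d$ copies of $M_1$, the {\em Cartesian components}.

Let $\cP(N)$ be the lattice of partitions of $N$ into {\em clusters}. We write
$\cC\preccurlyeq\cD$ if $\cC$ refines $\cD$, denote the join by $\cC\vee\cD$, and set
$\cC_{\max}:=\{N\}$. The {\em collision subspace} $\Delta_\cC\subseteq M$ consists of the
configurations that are constant on each cluster of $\cC$. The orthogonal projection
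$\Pi_\cC$ onto $\Delta_\cC$ moves every particle to the barycenter of its cluster. If $\{i,j\}$ is
the only nontrivial cluster, we write $\Pi_{i,j}$. These projections act in the same way on
all Cartesian components, so the norms of their products do not depend on $d$.

\subsection{Trajectories and radial coordinates}

For a continuous curve $q$ in $M$, let $\CS(t)\in\cP(N)$ be the partition into groups of
particles with equal position at time $t$. By continuity,
\begin{equation}\label{usc}
\CS(t)\preccurlyeq\CS(\tau)\qquad\mbox{for all $t$ near $\tau$.}
\end{equation}

\begin{defi}\label{def:traj}
A curve $q\in C(I,M)$ on an interval $I=(T^-,T^+)\ni0$ is a {\bf (nondeterministic) trajectory},
if it has no limit at a finite endpoint of $I$, and if for every $\tau\in I$ there is a vector
$v(\tau)\in M$ with
\begin{equation}\label{affine}
\Pi_{\CS(\tau)}\,q(t)=q(\tau)+(t-\tau)\,v(\tau)\qquad\mbox{for all $t$ near $\tau$.}
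\end{equation}
An interval $[a,b]\subseteq I$ with $a<b$ is {\bf chain-closing} if\,
$\bigvee_{t\in[a,b]}\CS(t)=\cC_{\max}$.
\end{defi}

These are the trajectories of \cite[Def.\ 3.1]{KQ}: condition 3) there is \eqref{affine}, and it
implies condition 2). We call $T^+$ the {\em escape time} and set
\[ R:=\|q\|,\quad J:=\eh R^2,\quad J':=\LA q,v\RA,\quad P_R:=J'/R,\quad K:=\eh\|v\|^2 , \]
the {\em radial momentum} $P_R$ being defined where $q\neq0$. At a collision time, $K$ is the
kinetic energy of the cluster barycenters. By \cite[Theorem 3.7]{KQ}, $J'$ is indeed the
derivative of $J$. We only use the properties proven in Lemma \ref{lem:basic}.

\begin{lemma}[local support lines]\label{lem:support}
Let $F\in C([a,b],\bR)$. Assume that for each $\tau\in(a,b)$ there is an affine function $l$ with
$l(\tau)=F(\tau)$ and $l\le F$ near $\tau$. Then $F$ is convex.
\end{lemma}
\noindent\textbf{Proof:}
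Otherwise, after subtraction of an affine function, $F$ vanishes at the endpoints of some
subinterval and has a positive maximum on it. Let $\tau$ be the smallest maximiser.
The corresponding $l$ has a local maximum at $\tau$, so it is constant. Thus $F\ge F(\tau)$ near
$\tau$, contradicting the choice of $\tau$. \hfill$\Box$

\begin{lemma}[elementary properties]\label{lem:basic}
Every trajectory has the following properties.
\begin{enumerate}[1.]
\item
If $C\subseteq N$ is a union of clusters of $\CS(t)$ for all $t$ in an interval, then
$\sum_{i\in C}m_iv_i$ is constant on that interval.
\item
$J'$ is non-decreasing, and its derivative satisfies $J''\ge\|v\|^2$ wherever it exists.
\item
$R$ is convex, with subgradient $P_R$. In particular $P_R$ is non-decreasing.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof:}
\begin{enumerate}[1.]
\item
By \eqref{affine}, $\sum_{i\in C}m_iq_i$ is locally affine, with derivative $\sum_{i\in C}m_iv_i$.
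\item
Projections do not increase norms. So \eqref{affine} gives
\[ J(\tau+s)\ge J(\tau)+sJ'(\tau)+\eh s^2\|v(\tau)\|^2 \qquad\mbox{for small }|s|. \]
By Lemma \ref{lem:support}, $J$ is convex with subgradient $J'$. Hence $J'$ is non-decreasing and
$J$ is its integral. Where $J''(\tau)$ exists, we compare the above inequality with the Taylor
expansion of $J$.
\item
In the same way $R(\tau+s)\ge\|q(\tau)+sv(\tau)\|\ge R(\tau)+sP_R(\tau)$ if $q(\tau)\neq0$.
If $q(\tau)=0$, then $l=0$ is a support line. \hfill$\Box$
\end{enumerate}

\section{Products of cluster projections}\label{sec:products}

Products of the $\Pi_\cC$ also occur in the theory of distributed averaging. There
{\sc Nedi\'c}, {\sc Olshevsky}, {\sc Ozdaglar} and {\sc Tsitsiklis} \cite{NOOT} obtained, for equal
weights, a contraction factor $1-c/n^2$ per connected round. We borrow their idea of following each
gap of the initial configuration until it is first bridged, here and in Proposition
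\ref{prop:virial}. The configurations that can be reached by averaging pairs of equal weight were
studied by {\sc Thon} and {\sc Wallace} \cite{TW} and by {\sc Hay}, {\sc Schiff} and
{\sc Fisch} \cite{HSF}. We need the exact contraction factor, for arbitrary masses.
In this section we work in $M_1$.

\subsection{Neighbouring pairs}

Let $\sigma=(\sigma_1,\ldots,\sigma_n)$ be an ordering of $N$. We say that $\sigma$ {\em sorts}
$x\in M_1$ if $x_{\sigma_1}\ge\ldots\ge x_{\sigma_n}$. With the reduced masses
$\mu_k:=(1/m_{\sigma_k}+1/m_{\sigma_{k+1}})^{-1}$, let $\alpha_k\in M_1$ have the entry
$\sqrt{\mu_k}/m_{\sigma_k}$ at $\sigma_k$, the entry $-\sqrt{\mu_k}/m_{\sigma_{k+1}}$ at
$\sigma_{k+1}$, and zeros elsewhere. Then $\alpha_1,\ldots,\alpha_{n-1}$ is a basis of unit
vectors, and for $w=\sum_k\xi_k\alpha_k$
\begin{equation}\label{roots}
\LA\alpha_k,w\RA=\sqrt{\mu_k}\,(w_{\sigma_k}-w_{\sigma_{k+1}}),\qquad
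\textstyle\sum_{i\le k}m_{\sigma_i}w_{\sigma_i}=\sqrt{\mu_k}\,\xi_k .
\end{equation}
The Gram matrix of this basis is $1-A$, where the only non-zero entries of $A=A^\sigma$ are
\[ A_{k,k+1}=A_{k+1,k}=
\sqrt{\frac{m_{\sigma_k}\,m_{\sigma_{k+2}}}
{(m_{\sigma_k}+m_{\sigma_{k+1}})(m_{\sigma_{k+1}}+m_{\sigma_{k+2}})}}
\qquad(1\le k\le n-2). \]
Let $\lambda_\sigma$ be the largest eigenvalue of $A$. Since $1-A$ is positive definite,
$\lambda_\sigma\in(0,1)$. By the Perron--Frobenius theorem there is an eigenvector $\phi$ for
$\lambda_\sigma$ with positive entries.

\begin{defi}\label{def:constants}
The constants $\beta\in(0,\pi/2)$, $\Lambda$ and $\gamma$ are given by
\[ \cos\beta:=\max_\sigma\lambda_\sigma,\qquad \Lambda:=\frac{1+\sin\beta}{\cos\beta}, \]
\[ \gamma:=\sup\big\{\|\Pi_{\cC_r}\cdots\Pi_{\cC_1}\| \ \big|\
r\in\bN,\ \cC_1\vee\ldots\vee\cC_r=\cC_{\max}\big\}. \]
\end{defi}

\begin{lemma}[neighbouring pairs]\label{lem:pairs}
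Fix an ordering $\sigma$ and set $\lambda:=\lambda_\sigma$.
\begin{enumerate}[1.]
\item
For $w=\sum_k\xi_k\alpha_k$, $S\subseteq\{1,\ldots,n-1\}$ and $u:=\sum_{k\in S}\xi_k\alpha_k$,
\[ -\LA u,w\RA\le\frac{1-\sin\beta}{2\sin\beta}\,\|w\|^2 . \]
\item
The product of the $n-1$ projections $\Pi_{\sigma_k,\sigma_{k+1}}$, taken in any order, has norm at
most $\lambda$.
\item
For $\nu\in\{0,1\}$ let $\cE_\nu\in\cP(N)$ have the nontrivial clusters
$\{\sigma_k,\sigma_{k+1}\}$, $k\equiv\nu \pmod 2$. There are unit vectors
$e_\nu\in\Delta_{\cE_\nu}$ with
\[ \Pi_{\cE_\nu}e_{1-\nu}=\lambda e_\nu\qquad\mbox{and}\qquad
\LA\alpha_k,e_\nu\RA>0\quad\mbox{for }k\not\equiv\nu . \]
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof:}
\begin{enumerate}[1.]
\item
Let $u':=w-u$. Write $A=A_0+A_1$, where $A_1$ contains the entries with exactly one index in $S$.
Then $-2\LA u,u'\RA=\xi\cdot A_1\xi$ and $\|u\|^2+\|u'\|^2=|\xi|^2-\xi\cdot A_0\xi$.
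Entry by entry $0\le A_1+\lambda A_0\le A$, so that
$\xi\cdot(A_1+\lambda A_0)\xi\le\lambda|\xi|^2$. This means
$-2\LA u,u'\RA\le\lambda(\|u\|^2+\|u'\|^2)$. As $u$ and $u'$ can be rescaled independently,
$-\LA u,u'\RA\le\cos\beta\,\|u\|\|u'\|$. Therefore
\begin{align*}
\|w\|^2&\ge\|u\|^2+\|u'\|^2-2\cos\beta\,\|u\|\|u'\|\\
&\ge\sin\beta\,\big(\|u'\|^2-\|u\|^2\big)=\sin\beta\,\big(\|w\|^2-2\LA u,w\RA\big).
\end{align*}
The second inequality holds since $(1+\sin\beta)(1-\sin\beta)=\cos^2\beta$.
\item
We view the product as a Gauss--Seidel sweep, compare {\sc Xu} and {\sc Zikatanov} \cite{XZ}.
The projection $\Pi_{\sigma_k,\sigma_{k+1}}=1-\LA\alpha_k,\cdot\,\RA\alpha_k$ replaces the
coefficient $\xi_k$ of a vector by $(A\xi)_k$, and it lowers the squared norm by the square of
this change. Write $A=L+L^\top$, with $L_{k,l}:=A_{k,l}$ if the $l$--th projection acts before the
$k$--th one, and $L_{k,l}:=0$ otherwise. If the product maps $x=\sum\xi_k\alpha_k$ to
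$y=\sum\eta_k\alpha_k$, then $\eta=L\eta+L^\top\xi$. With $\delta:=\xi-\eta$ this reads
$(1-A)\eta=L^\top\delta$. So
\begin{equation}\label{GS}
\|x\|^2-\|y\|^2=|\delta|^2\qquad\mbox{and}\qquad
\|y\|^2=|\eta|^2-2\,\eta\cdot L\eta=\delta\cdot L\eta .
\end{equation}
We now use a Schur test with the weights $\phi$. Since $(L\phi)_k\le\lambda\phi_k$, the
Cauchy--Schwarz inequality gives the first of the estimates
\[ |L\eta|^2\le\sum_{k,l}L_{k,l}\frac{\lambda\phi_k}{\phi_l}\,\eta_l^2,\qquad
2\,\eta\cdot L\eta\le\sum_{k,l}L_{k,l}
\Big(\frac{\phi_l}{\lambda\phi_k}\,\eta_k^2+\frac{\lambda\phi_k}{\phi_l}\,\eta_l^2\Big), \]
and the second one holds term by term. Together they yield
\[ 2\,\eta\cdot L\eta+(\lambda^{-2}-1)|L\eta|^2\le
\sum_k\frac{(A\phi)_k}{\lambda\phi_k}\,\eta_k^2=|\eta|^2 , \]
that is, $(\lambda^{-2}-1)|L\eta|^2\le\|y\|^2$. By \eqref{GS},
\[ (\lambda^{-2}-1)\|y\|^4\le(\lambda^{-2}-1)|L\eta|^2|\delta|^2\le
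\|y\|^2\big(\|x\|^2-\|y\|^2\big). \]
So $\|y\|\le\lambda\|x\|$.
\item
The $\alpha_k$ with $k\equiv\nu$ form an orthonormal basis of $\Delta_{\cE_\nu}^\perp$. Set
$u_\nu:=\sum_{k\equiv\nu}\phi_k\alpha_k$. For $k\equiv\nu$ we have
$\LA\alpha_k,u_{1-\nu}\RA=-\lambda\phi_k$. Thus
\[ \tilde e_\nu:=\Pi_{\cE_\nu}u_{1-\nu}=u_{1-\nu}+\lambda u_\nu
\qquad\mbox{and}\qquad \Pi_{\cE_\nu}\tilde e_{1-\nu}=\lambda\tilde e_\nu . \]
For $k\not\equiv\nu$ we get $\LA\alpha_k,\tilde e_\nu\RA=(1-\lambda^2)\phi_k>0$.
The two vectors have the same length, since
$\LA\tilde e_0,\tilde e_1\RA=\lambda\|\tilde e_\nu\|^2$ for both $\nu$. It remains to normalise them.
\hfill$\Box$
\end{enumerate}

\subsection{Reduction to spanning trees}

We compare configurations by their {\em Lorenz curves}, a standard tool of majorisation theory,
see {\sc Marshall}, {\sc Olkin} and {\sc Arnold} \cite{MOA}. For $x\in M_1$ and $s\in[0,m_N]$ let
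\[ \textstyle f_x(s):=\max\big\{\sum_i m_i\theta_ix_i \ \big|\
\theta\in[0,1]^n,\ \sum_i m_i\theta_i=s\big\}. \]
This function is concave and vanishes at $0$ and $m_N$. If $\sigma$ sorts $x$ and
$s_k:=m_{\sigma_1}+\ldots+m_{\sigma_k}$, then $f_x$ has the slope $x_{\sigma_k}$ on
$[s_{k-1},s_k]$.

\begin{lemma}[Lorenz curves]\label{lem:lorenz}
Let $x,y\in M_1$ and $\cC\in\cP(N)$.
\begin{enumerate}[1.]
\item If $f_x\le f_y$, then $\|x\|\le\|y\|$.
\item Along the segment from $x$ to $\Pi_\cC x$ the Lorenz curve is pointwise non-increasing.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof:}
\begin{enumerate}[1.]
\item
Let $\sigma$ sort $x$, and set $g_k:=x_{\sigma_k}-x_{\sigma_{k+1}}\ge0$. Summation by parts gives
\[ \textstyle\|x\|^2=\int (f_x')^2=\sum_k g_kf_x(s_k)\le\sum_k g_kf_y(s_k)
=\int f_x'f_y'\le\|x\|\|y\|. \]
\item
Averaging $\theta$ over the clusters preserves the constraints, so $f_{\Pi_\cC y}\le f_y$ for all
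$y$. If $y$ lies on the segment, then every later point is a convex combination of $y$ and
$\Pi_\cC y$. The claim follows, as $f_y(s)$ is convex in $y$. \hfill$\Box$
\end{enumerate}

A {\em state} is a pair $(x,\sigma)$ such that $\sigma$ sorts $x$. A {\em move at}
$k\in\{1,\ldots,n-1\}$ replaces $x$ by $x':=\Pi_{\sigma_k,\sigma_{k+1}}x$, and then either swaps
the particles in the places $k$ and $k+1$ or leaves $\sigma$ unchanged. In both cases the result is a
state. We call $B:=[s_{k-1},s_{k+1}]$ the {\em interval} of the move. The move replaces $f_x$ on $B$
by its chord and does not change it elsewhere. Therefore
\begin{equation}\label{compare}
f_y\le f_x\ \mbox{ and }\ f_y\mbox{ affine on }B\qquad\Longrightarrow\qquad f_y\le f_{x'} .
\end{equation}
A finite sequence of moves is {\em complete} if every $k$ occurs in it, and {\em simple} if every
$k$ occurs exactly once.

\begin{theorem}[the constant $\gamma$]\label{thm:gamma}
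For arbitrary masses the following holds.
\begin{enumerate}[1.]
\item
$\gamma=\max\|\Pi_{i_1,j_1}\cdots\Pi_{i_{n-1},j_{n-1}}\|$, the maximum being taken over the finitely
many sequences of $n-1$ pairs that form a spanning tree of $N$.
\item
$\gamma\ge\cos\beta$, with equality if $n=3$ or if all masses are equal. For equal masses
$\beta=\pi/n$.
\item
$\displaystyle \frac{m_{\min}}{2(n-1)(m_N-m_{\max})}\ \le\ 1-\gamma^2\ \le\
\frac{72\,m_{\min}}{n\,(m_N-m_{\max})}$. In particular $\gamma<1$.
\end{enumerate}
\end{theorem}
\noindent\textbf{Proof:}
Let $\gamma_0$ be the least number such that $\|z\|\le\gamma_0\|x\|$ whenever a simple sequence leads
from a vector $x$ to a vector $z$.
\begin{enumerate}[1.]
\item
In a simple sequence, the pair averaged at $k$ is the first one that joins one of the first $k$
particles of the initial ordering to one of the others. So no pair closes a cycle, and the $n-1$
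pairs form a spanning tree. It is therefore enough to prove $\gamma\le\gamma_0$. This also gives
$\gamma=\gamma_0$.
\begin{enumerate}[$\bullet$]
\item
{\bf From products to complete sequences.}
Let $W=\Pi_{\cC_r}\cdots\Pi_{\cC_1}$ with $\cC_1\vee\ldots\vee\cC_r=\cC_{\max}$, and let $x\in M_1$.
Consider the polygon with the vertices $x,\ \Pi_{\cC_1}x,\ \ldots,\ Wx$. By inserting further
vertices we get a list $y^0=x,y^1,\ldots,y^p=Wx$ such that each piece $[y^{j-1},y^j]$ is sorted by
a single ordering. By Lemma \ref{lem:lorenz}.2, $f_{y^j}\le f_{y^{j-1}}$.

We start with $x$ and the ordering of the first piece. For $j=1,\ldots,p$ we do the following.
The current ordering $\sigma$ sorts $y^j$. Call $k$ {\em tied} if
$y^j_{\sigma_k}=y^j_{\sigma_{k+1}}$. We first make a move without swap at every tied $k$. If $j<p$, we
then pass to the ordering of the next piece by moves with swaps at tied $k$. This is possible,
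because both orderings sort $y^j$.

The function $f_{y^j}$ is affine on the intervals of all these moves. By \eqref{compare} and induction,
it stays below the Lorenz curve of the current state. So the final vector $z$ satisfies
$\|Wx\|\le\|z\|$.

Assume that some $k$ never occurs. Then the set $C:=\{\sigma_1,\ldots,\sigma_k\}$ never changes, and
in each of $y^1,\ldots,y^p$ it is strictly separated from $N\setminus C$. Every $\Delta_{\cC_l}$
contains one of these vertices. So $C$ is a union of clusters of every $\cC_l$, which is impossible.
Hence the sequence is complete.

It remains to show $\|z\|\le\gamma_0\|x\|$ for all complete sequences from $x$ to $z$. We use
induction on their length.
\item
{\bf Repeated seeds.}
Let the first move at $k$ be the $\nu_k$--th move of the sequence, and set $\nu_0:=\nu_n:=\infty$.
Call $k$ a {\em seed} if $\nu_k<\min(\nu_{k-1},\nu_{k+1})$. Then no earlier move involves the places
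$k$ and $k+1$. So the first move at a seed can be shifted to the beginning, without changing $z$.
If this seed occurs again, the remaining moves form a shorter complete sequence. It starts from
a vector of norm at most $\|x\|$, and the induction hypothesis applies.
Thus we can assume that {\em every seed occurs only once}.
\item
{\bf Comparison with a simple sequence.}
From the same initial state we make one move at each $k$, in the order of the $\nu_k$. The swaps are
chosen as follows.
\begin{itemize}
\item[--] At a seed we decide as in the given sequence.
\item[--] If $\nu_{k-1}<\nu_k<\nu_{k+1}$, the lighter particle goes to place $k+1$.
\item[--] If $\nu_{k+1}<\nu_k<\nu_{k-1}$, the lighter particle goes to place $k$.
\item[--] In the remaining case, and for a pair of equal masses, we do not swap
(unless $k$ is a seed).
\end{itemize}
Let $B_k$ be the interval of the first move at $k$ in the given sequence, and $B_k'$ the interval of
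the move at $k$ in the simple one. We claim that $B_k'\subseteq B_k$.

Only moves at $k$ change $s_k$. So both intervals have the form
$[s_k-m_{\sigma_k},s_k+m_{\sigma_{k+1}}]$ with the same $s_k$, where $\sigma$ is the respective
ordering just before the move. By symmetry it suffices to compare the masses in place $k$.

If $\nu_{k-1}>\nu_k$, this place still holds its initial particle in both sequences. Otherwise there
is a seed $r<k$ with $\nu_r<\nu_{r+1}<\ldots<\nu_k$. Just after the move at $r$, the places
$r+1,\ldots,k$ hold the same particles in both sequences. From then until its first move at $k$, the given
sequence has no move at $r$ or $k$, so it only permutes these particles. In the simple sequence, the
moves at $r+1,\ldots,k-1$ carry a lightest one of them to place $k$. This proves the claim.

We now run both sequences side by side. Every move of the given sequence lowers its Lorenz curve, and
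the first move at $k$ makes it affine on $B_k'$. By \eqref{compare} it stays below the Lorenz curve
of the simple sequence. Lemma \ref{lem:lorenz}.1 gives $\|z\|\le\gamma_0\|x\|$.
\end{enumerate}
\item
Since $\cE_0\vee\cE_1=\cC_{\max}$, Lemma \ref{lem:pairs}.3 gives $\gamma\ge\cos\beta$. For $n=3$ all
spanning trees are paths, and equality follows from Part 1 and Lemma \ref{lem:pairs}.2.

For equal masses, swaps have no influence on the Lorenz curves. So in computing $\gamma_0$ we can omit
them, and Lemma \ref{lem:pairs}.2 applies again. In this case $A_{k,k+1}=1/2$, and the eigenvalues
of $A$ are $\cos(j\pi/n)$, $j=1,\ldots,n-1$.
\item
Consider a simple sequence from $x$ to $z$, with initial gaps $g_k:=x_{\sigma_k}-x_{\sigma_{k+1}}$.
Moves at other places do not shrink the $k$--th gap. So the move at $k$ lowers the squared norm by at
least $\eh m_{\min}g_k^2$. If $h$ is a heaviest particle, then
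\[ \textstyle\|x\|^2\le\sum_i m_i(x_i-x_h)^2\le(m_N-m_{\max})\big(\sum_k g_k\big)^2
\le(m_N-m_{\max})(n-1)\sum_k g_k^2 . \]
This proves the lower bound.

For the upper bound let $m_1\ge\ldots\ge m_n$. We put the particles $1,\ldots,n-1$ on the integers
$0,\ldots,n-2$, namely particle $2j-1$ on $j-1$ and particle $2j$ on $n-1-j$. Particle $n$ is put on
$0$. Subtracting the barycenter gives $x\in M_1$. Now particle $n$ is averaged with all the others,
from left to right. Each step at least halves its distance from the integer concerned, so all
these distances are at most $2$, and the first one is $0$. Thus the squared norm drops by at most
$4(n-2)m_{\min}$.

On the other hand, with $j$ running from $1$ to $\lfloor\frac{n-1}2\rfloor$, we have
$\sum_j m_{2j}\ge(m_N-m_{\max})/3$ and $\sum_j(n-2j)^2=\binom n3$. The internal moments of the pairs
$\{2j-1,2j\}$ and Chebyshev's sum inequality give
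\[ \textstyle\|x\|^2\ge\eh\sum_j m_{2j}(n-2j)^2\ge\frac1{18}\,n(n-2)(m_N-m_{\max}). \]
The quotient of the two estimates is the upper bound. \hfill$\Box$
\end{enumerate}

\begin{example}[a light messenger]\label{ex:light}
Let $n=4$, with masses $1,1,1,\epsilon$ and $\epsilon\searrow0$. Here
$\lambda_\sigma^2=A_{1,2}^2+A_{2,3}^2$ is largest if the light particle is an inner one. This gives
$\sin^2\beta=\frac32\epsilon+O(\epsilon^2)$. Now put the heavy particles at $-1,0,1$, start the light
one at $-1$, and average it with the three in turn. This shows $1-\gamma^2\le\epsilon+O(\epsilon^2)$.
So $\gamma>\cos\beta$ for small $\epsilon$. \hfill$\Diamond$
\end{example}

\section{Expanding systems}\label{sec:expanding}

The proof of \cite[Theorem 3.15]{KQ} starts from a lower bound $D$ for the length of the spherical
curve $q/R$ on a chain-closing interval. We replace that estimate by two inequalities between the data
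at the endpoints of the interval.

\subsection{Chain-closing intervals}

The first inequality is obtained by maximising over a semigroup of matrices, a device that goes back to
{\sc Rota} and {\sc Strang} \cite{RS}.

\begin{proposition}[size and radial momentum]\label{prop:radius}
If $[a,b]$ is chain-closing and $q(a)\neq0\neq q(b)$, then
\begin{align}
R(a)+(b-a)P_R(a)&\le\gamma\,R(b),\label{forward}\\
R(b)-(b-a)P_R(b)&\le\gamma\,R(a).\label{backward}
\end{align}
\end{proposition}
\noindent\textbf{Proof:}
Time reversal exchanges the two inequalities, so we prove \eqref{forward}.
For $\cD\in\cP(N)$ let $\cW_\cD$ be the closure of the set of all products
$\Pi_{\cC_r}\cdots\Pi_{\cC_1}$ with $\cC_1\vee\ldots\vee\cC_r\succcurlyeq\cD$. This is a compact set of
operators of norm at most one, and
\begin{equation}\label{semigroup}
\cW_\cD\,\Pi_\cC\subseteq\cW_{\cD\vee\cC}\subseteq\cW_\cD\qquad\big(\cC,\cD\in\cP(N)\big).
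\end{equation}
With $y:=q(a)/R(a)$ and $\cD(t):=\bigvee_{s\in[a,t]}\CS(s)$ we set
\[ h_\cD(x):=\max_{W\in\cW_\cD}\LA y,Wx\RA\qquad\mbox{and}\qquad
F(t):=h_{\cD(t)}\big(q(t)\big)\quad(t\in[a,b]). \]
Fix $\tau\in[a,b]$ and let $\cC:=\CS(\tau)$. By \eqref{usc}, $\cD(t)\vee\cC=\cD(\tau)$ for all
$t\in[a,b]$ near $\tau$.
\begin{enumerate}[$\bullet$]
\item
{\bf $F$ is continuous.} By \eqref{semigroup}, $h_\cD=h_{\cD\vee\cC}$ on $\Delta_\cC$. So
$F(\tau)=h_{\cD(t)}(q(\tau))$ for $t$ near $\tau$, and $|F(t)-F(\tau)|\le\|q(t)-q(\tau)\|$.
\item
{\bf $F$ is convex.} Let $W\in\cW_{\cD(\tau)}$ be a maximiser for $F(\tau)$. For $t$ near $\tau$ we have
$W\Pi_\cC\in\cW_{\cD(\tau)}\subseteq\cW_{\cD(t)}$. Thus by \eqref{affine}
\begin{equation}\label{F:support}
F(t)\ge\LA y,W\Pi_\cC\,q(t)\RA=F(\tau)+(t-\tau)\LA y,Wv(\tau)\RA ,
\end{equation}
and Lemma \ref{lem:support} applies.
\item
{\bf The endpoints.} We have $F(a)=R(a)$, with the maximiser $W=\Pi_{\CS(a)}$. For this $W$ the slope in
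\eqref{F:support} is $P_R(a)$. By convexity $F(b)\ge R(a)+(b-a)P_R(a)$. On the other hand
$\cD(b)=\cC_{\max}$, so that $F(b)\le\gamma R(b)$. \hfill$\Box$
\end{enumerate}

\begin{proposition}[moment of inertia]\label{prop:virial}
If $[a,b]$ is chain-closing, then $J'(b)\ge\Lambda^2J'(a)$.
\end{proposition}
\noindent\textbf{Proof:}
Let $x(t)\in M_1$ be a Cartesian component of $q(t)$, and $w(t)$ the same component of $v(t)$. We number
the particles so that $x_1(a)\ge\ldots\ge x_n(a)$, and set
\[ g_k(t):=\min_{i\le k}x_i(t)-\max_{j>k}x_j(t),\qquad
\psi_k:=\sum_{i\le k}m_iw_i(a)\qquad(1\le k\le n-1). \]
\begin{enumerate}[$\bullet$]
\item
We have $g_k(a)\ge0$, and during $[a,b]$ some particle $i\le k$ meets some particle $j>k$. So $g_k$ has a
first zero $\tau_k\in[a,b]$. For $t\in[a,\tau_k)$ the set $\{1,\ldots,k\}$ is a union of clusters of
$\CS(t)$. By Lemma \ref{lem:basic}.1, $\sum_{i\le k}m_iw_i(t)=\psi_k$ for these $t$.
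\item
Let $\tau\in(a,\tau_k)$, and let $i\le k<j$ realise the minimum and the maximum in $g_k(\tau)$.
At all times $g_k$ is at most the difference of the barycenters of the $\CS(\tau)$--clusters of $i$ and
$j$. By \eqref{affine},
\[ g_k(t)\le g_k(\tau)+(t-\tau)\big(w_i(\tau)-w_j(\tau)\big)\qquad\mbox{for $t$ near $\tau$.} \]
So the continuous function $g_k$ is concave on $[a,\tau_k]$, by Lemma \ref{lem:support}, and hence
absolutely continuous there. Moreover $g_k'(\tau)=w_i(\tau)-w_j(\tau)$ if this derivative exists.
\item
With $S(t):=\{k\mid t<\tau_k\}$, summation by parts and $g_k(\tau_k)=0$ give
\begin{equation}\label{gaps}
\LA x(a),w(a)\RA=\sum_{k=1}^{n-1}\psi_k\,g_k(a)=-\int_a^b\sum_{k\in S(t)}\psi_k\,g_k'(t)\,\mathrm dt .
\end{equation}
\item
Fix a time $t\in(a,b)$ at which these derivatives exist. Choose an ordering $\sigma$ that sorts $x(t)$,
and expand $w(t)=\sum_k\xi_k\alpha_k$ in its basis. For $k\in S(t)$ we have
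$\{\sigma_1,\ldots,\sigma_k\}=\{1,\ldots,k\}$, and we can take $i=\sigma_k$, $j=\sigma_{k+1}$ above. So
$\psi_kg_k'(t)=\xi_k\LA\alpha_k,w(t)\RA$ by \eqref{roots}. Lemma \ref{lem:pairs}.1 now yields
\[ -\sum_{k\in S(t)}\psi_k\,g_k'(t)\le\frac{1-\sin\beta}{2\sin\beta}\,\|w(t)\|^2 . \]
\end{enumerate}
We add \eqref{gaps} over the $d$ components. By Lemma \ref{lem:basic}.2,
\[ J'(a)\le\frac{1-\sin\beta}{2\sin\beta}\int_a^bJ''(t)\,\mathrm dt
\le\frac{1-\sin\beta}{2\sin\beta}\,\big(J'(b)-J'(a)\big). \]
This is the claim, since $\Lambda^2=(1+\sin\beta)/(1-\sin\beta)$. \hfill$\Box$

\subsection{Exponential lower bounds}

A trajectory is {\em expanding} if $J'(0)>0$. Then $R$ and $P_R$ are positive and non-decreasing on
$[0,T^+)$. As in \cite{KQ}, we set $T_0:=0$ and let the {\bf chain-closing time} $T_\ell$ be the least
$t$ for which $[T_{\ell-1},t]$ is chain-closing. If there is such a $t$ at all, then there is a least one,
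by \eqref{usc} and since $q(T_{\ell-1})\neq0$. We write
\[ \Delta_\ell:=T_\ell-T_{\ell-1},\qquad \rho_\ell:=\frac{R(T_\ell)}{R(T_{\ell-1})},\qquad
\kappa_\ell:=\frac{P_R(T_\ell)}{P_R(T_{\ell-1})} . \]

\begin{theorem}[growth of expanding systems]\label{thm:main}
For all $n\ge3$, $d\ge1$ and all masses, every expanding trajectory satisfies the following at each of its
chain-closing times $T_\ell$, $\ell\ge1$.
\begin{enumerate}[1.]
\item
We have $\rho_\ell>1/\gamma$, $\kappa_\ell>1/\gamma$ and
\begin{equation}\label{hyperbola}
(\gamma\rho_\ell-1)(\gamma\kappa_\ell-1)\ge1-\gamma^2 .
\end{equation}
In particular, for $t\in[T_\ell,T^+)$
\[ R(t)\ge\gamma^{-\ell}R(0),\qquad P_R(t)\ge\gamma^{-\ell}P_R(0),\qquad
K(t)\ge\eh\gamma^{-2\ell}P_R(0)^2 . \]
\item
We have $\rho_\ell\,\kappa_\ell\ge\Lambda^2$, so that $J'(T_\ell)\ge\Lambda^{2\ell}J'(0)$.
\item
$P_R(T_\ell)\ge\big((1-\gamma^2)J'(0)/\Delta_\ell\big)^{1/2}\,\Lambda^\ell$. So if the $\Delta_\ell$
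are bounded, then $P_R(T_\ell)\ge c\,\Lambda^\ell$ with a constant $c>0$.
\end{enumerate}
\end{theorem}

\begin{remarks}[scope of Theorem \ref{thm:main}]\leavevmode
\begin{enumerate}[1.]
\item
Part 1 contains the conclusions of \cite[Theorem 3.15.2 and 3.15.3]{KQ} without their hypotheses on the
$\Delta_\ell$, on the dimension and on the order of the particles. Under the hypothesis on the
$\Delta_\ell$, Part 3 gives a better base, since $\Lambda>1/\cos\beta\ge1/\gamma$.
\item
The bases obtained there are $(1+D^2)^{1/4}$ for $P_R$ and $1/\cos(D/n)$ for $R$. For equal masses the
trajectories of Theorem \ref{thm:optimal}.1 force $D\le\pi/n$. So the logarithms of these bases are
$O(n^{-2})$ and $O(n^{-4})$. The optimal values are $\ln\Lambda\sim\pi/n$ and
$\ln(1/\gamma)\sim\pi^2/(2n^2)$, respectively.
\item
If the system eventually splits into groups that no longer meet, the theorem applies to each expanding
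group of at least three particles, in its own center of mass frame. \hfill$\Diamond$
\end{enumerate}
\end{remarks}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
\begin{enumerate}[1.]
\item
Set $u:=\Delta_\ell P_R(T_{\ell-1})/R(T_{\ell-1})>0$. Proposition \ref{prop:radius} says that
\[ \gamma\rho_\ell-1\ge u\qquad\mbox{and}\qquad u\,\kappa_\ell\ge\rho_\ell-\gamma . \]
So $\rho_\ell>1/\gamma$ and $\kappa_\ell(\gamma\rho_\ell-1)\ge\rho_\ell-\gamma$. The latter inequality is
equivalent to \eqref{hyperbola}. As $\gamma<1$, this implies $\kappa_\ell>1/\gamma$. The remaining bounds
follow from monotonicity and from $K\ge\eh P_R^2$.
\item
This is Proposition \ref{prop:virial}, since $J'=R\,P_R$.
\item
By \eqref{backward} and Part 1,
$\Delta_\ell P_R(T_\ell)\ge R(T_\ell)-\gamma R(T_{\ell-1})\ge(1-\gamma^2)R(T_\ell)$.
We multiply by $P_R(T_\ell)$ and use Part 2. \hfill$\Box$
\end{enumerate}

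\subsection{The slowest trajectories}

Our examples are polygons in $M_1$, and thus exist in every dimension. Consider times $t_0<t_1<\ldots$ with
limit $T^+$, and points $q^j\in\Delta_{\cC_j}$ with $\|q^j\|\to\infty$. Assume that
\begin{equation}\label{polygon}
\Pi_{\cC_j}(v^j-v^{j-1})=0\quad(j\ge1),\qquad\mbox{where }\ v^j:=\frac{q^{j+1}-q^j}{t_{j+1}-t_j}.
\end{equation}
We interpolate the values $q(t_j):=q^j$ linearly and continue the first piece to $t=-\infty$. Since
$\CS(t_j)\succcurlyeq\cC_j$, this curve satisfies \eqref{affine}, and $J'(t_j)=\LA q^j,v^j\RA$.

\begin{theorem}[optimality]\label{thm:optimal}
For all $n\ge3$, $d\ge1$ and all masses there are expanding trajectories with infinitely many chain-closing
times of each of the following kinds.
\begin{enumerate}[1.]
\item
For any given $\rho,\kappa>1/\cos\beta$ with $(\rho\cos\beta-1)(\kappa\cos\beta-1)=\sin^2\beta$,
\[ \rho_\ell=\rho,\qquad\kappa_\ell=\kappa,\qquad\Delta_\ell=(\rho/\kappa)^{\ell-1}\qquad(\ell\ge1). \]
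\item
The escape time is finite, and $R(T_\ell)=O(\gamma^{-\ell})$.
\item
$P_R(T_\ell)=O(\gamma^{-\ell})$, and even $\sup_{[0,T_\ell]}K=O(\gamma^{-2\ell})$.
\end{enumerate}
So none of the bases in Theorem \ref{thm:main} can be enlarged.
\end{theorem}
\noindent\textbf{Proof:}
\begin{enumerate}[1.]
\item
We take an ordering with $\lambda:=\lambda_\sigma=\cos\beta$ and use Lemma \ref{lem:pairs}.3, reading the
indices of $e_j$ and $\cE_j$ modulo 2. Set
\[ \cC_j:=\cE_j,\qquad q^j:=\rho^je_j,\qquad t_0:=0,\qquad t_{j+1}-t_j:=(\rho/\kappa)^j . \]
Then $v^j=\kappa^j(\rho\,e_{j+1}-e_j)$, so that
\[ \Pi_{\cE_j}v^j=\kappa^j(\lambda\rho-1)\,e_j\qquad\mbox{and}\qquad
\Pi_{\cE_j}v^{j-1}=\kappa^{j-1}(\rho-\lambda)\,e_j . \]
The assumption on $\rho$ and $\kappa$ means $\kappa(\lambda\rho-1)=\rho-\lambda$, which gives
\eqref{polygon}. We get $R(t_j)=\rho^j$ and $P_R(t_j)=\kappa^j(\lambda\rho-1)>0$. Moreover
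$\CS(t_j)=\cE_j$. Between $t_j$ and $t_{j+1}$ all $\LA\alpha_k,q\RA$ are positive, so there is no collision.
Hence $T_\ell=t_\ell$.
\item
\begin{enumerate}[$\bullet$]
\item
{\bf A model sequence.}
Let $p:=n-2$. By Theorem \ref{thm:gamma}.1 there are $\cC_0,\ldots,\cC_p$ with join $\cC_{\max}$ such that
$W:=\Pi_0\cdots\Pi_p$ has norm $\gamma$, where $\Pi_j:=\Pi_{\cC_j}$. We continue this sequence by
$\cC_{-j}=\cC_j=\cC_{j+2p}$. Then the block $\Pi_{\ell p}\cdots\Pi_{(\ell+1)p}$ equals $W$ for even $\ell$,
and its adjoint $W^*$ for odd $\ell$. With $\omega_j:=\gamma^{-j/p}$, counting complete blocks gives
\begin{equation}\label{blocks}
\|\Pi_j\cdots\Pi_i\|\le\gamma^{-2}\,\omega_j/\omega_i\qquad(j\le i).
\end{equation}
Choose unit vectors $x^0,x^1$ with $Wx^1=\gamma x^0$ and $W^*x^0=\gamma x^1$. Then there is a sequence
$z=(z^j)_{j\ge0}$ with $z^{\ell p}=\gamma^{-\ell}x^{\ell\bmod2}$ and $z^j=\Pi_jz^{j+1}$ for all $j$. Its norms
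are non-decreasing, so $\gamma\,\omega_j\le\|z^j\|\le\omega_j/\gamma$.
\item
{\bf Correction to a trajectory.}
Let $\epsilon_i:=2^{-i-3}\gamma^5$. On the Banach space of sequences in $M_1$ with finite norm
$\|y\|_\omega:=\sup_j\|y^j\|/\omega_j$ we define
\[ (Gy)^j:=\sum_{i\ge\max(j,1)}\epsilon_i\,\Pi_j\cdots\Pi_i\,(y^{i-1}-y^{i+1}). \]
By \eqref{blocks}, $\|G\|\le2\gamma^{-3}\sum_{i\ge1}\epsilon_i=\gamma^2/4$. So the equation $q=z+Gq$ has a
solution, and $\|q-z\|_\omega\le\gamma/3$. Thus
\begin{equation}\label{size}
\tfrac23\gamma\,\omega_j\le\|q^j\|\le2\,\omega_j/\gamma .
\end{equation}
The equation implies $q^j\in\Delta_{\cC_j}$ and
\[ q^j=\Pi_j\big((1-\epsilon_j)\,q^{j+1}+\epsilon_j\,q^{j-1}\big)\qquad(j\ge1). \]
This is \eqref{polygon} for the times given by $t_0:=0$, $t_1:=1$ and
$t_{j+1}-t_j:=\frac{\epsilon_j}{1-\epsilon_j}(t_j-t_{j-1})$. Each time step is at most half the
previous one. So $T^+$ is finite, and $T^+-t_j\le2(t_{j+1}-t_j)$.
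\item
{\bf Counting.}
As $R$ is convex and $R(t_j)\to\infty$, we have $J'(t_{\ell_0p})>0$ for some $\ell_0$. We take $t_{\ell_0p}$
as the new origin of time. All intervals $[t_{\ell p},t_{(\ell+1)p}]$ are chain-closing. By induction, $T_\ell$
exists and is not later than $t_{(\ell_0+\ell)p}$. Now the claim follows from \eqref{size} and the monotonicity
of $R$.
\end{enumerate}
\item
To the polygon of Part 2 we apply the classical projective symmetry of free motion,
\[ \tilde q(s):=s\,q(T^+-1/s)\qquad(s>0). \]
It maps affine functions to affine functions and commutes with the $\Pi_\cC$. So $\tilde q$ is a polygon with
the vertices $s_jq^j\in\Delta_{\cC_j}$ at the times $s_j:=1/(T^+-t_j)$, and it satisfies \eqref{polygon}. Its
velocity on $(s_j,s_{j+1})$ is
\[ q^j+\frac{T^+-t_j}{t_{j+1}-t_j}\,(q^{j+1}-q^j), \]
which is $O(\omega_j)$ by \eqref{size}. At $s_j$ the cluster velocity is a projection of this vector. We count as
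in Part 2 and use $P_R^2\le2K$.
\end{enumerate}
Parts 2 and 3 show that the bases in Theorem \ref{thm:main}.1 are optimal. In Part 1 we can choose
$\rho=\kappa=\Lambda$, so that $\Delta_\ell=1$. This shows the same for Theorem \ref{thm:main}.2 and
\ref{thm:main}.3. \hfill$\Box$

\begin{remarks}[complements and limitations]\leavevmode
\begin{enumerate}[1.]
\item
For every $\kappa>\Lambda$ the trajectory of Theorem \ref{thm:optimal}.1 has $\rho<\kappa$, and thus finite escape
time. So $1/\gamma$ for $R$ and $\Lambda$ for $P_R$ are also the optimal bases within the class of trajectories
that model non-collision singularities.
\item
If $\gamma=\cos\beta$, in particular for equal masses and for $n=3$, then every point on the boundary of the region
\eqref{hyperbola} with $\rho,\kappa>1/\gamma$ is realised by a trajectory, at all its chain-closing times.
If $\gamma>\cos\beta$, as in Example \ref{ex:light}, we have found the infima of $\rho_\ell$, of $\kappa_\ell$ and
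of $\rho_\ell\kappa_\ell$, but not the whole boundary of the set of possible pairs $(\rho_\ell,\kappa_\ell)$.
\item
Proposition \ref{prop:virial} extends to collisions with mass exchange. Let the mass vector $m(t)$ vary in a compact
set $\mathcal A\subseteq(0,\infty)^n$. Assume that near each time $\tau$, every cluster of $\CS(\tau)$ has constant
mass and an affinely moving barycenter. The proofs of Lemma \ref{lem:basic} and Proposition \ref{prop:virial} use
only this property, together with Lemma \ref{lem:pairs}.1 at a single time. So they remain valid with
$\beta:=\min_{m\in\mathcal A}\beta(m)$. For an expanding trajectory with finite escape time, convexity gives
$R\le(T^++R(0)/P_R(0))\,P_R$ on $[0,T^+)$, and hence
\[ 2K(T_\ell)\ge P_R(T_\ell)^2\ge\frac{J'(0)}{T^++R(0)/P_R(0)}\,\Lambda^{2\ell}. \]
This base is again optimal, since constant masses are admitted. We have not determined the analogue of $\gamma$ for
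mass exchange. \hfill$\Diamond$
\end{enumerate}
\end{remarks}

\end{document}
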